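\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\me}{{\rm e}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ED}{\mathcal E_D}
\newcommand{\EL}{\mathcal E_D^{\lambda}}
\newcommand{\HD}{\mathcal H_D}
\newcommand{\vd}{\mathcal V^D}
\newcommand{\xd}{\mathcal X^D}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\dist}{dist}

\title{Nonlocal extension and trace by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the extension and trace theorem of Bogdan, Grzywny,
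Pietruska-Pa\l uba and Rutkowski for nonlocal Sobolev spaces. Both parts of the
theorem follow from one weighted Douglas formula, obtained by completing a square.
The proof needs no regularity of harmonic functions and no differentiability of the
L\'evy density.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $d\ge1$ and a nonincreasing function $\nu\colon(0,\infty)\to(0,\infty)$.
Write $\nu(z)=\nu(|z|)$ and $\nu(x,y)=\nu(y-x)$, and suppose that
\[
\int_\Rd\nu(z)\dd z=\infty,\qquad \int_\Rd(1\wedge|z|^2)\,\nu(z)\dd z<\infty .
\]
Such a L\'evy density is called \emph{unimodal}. It defines the operator
\[
Lu(x)=\tfrac12\int_\Rd\big(u(x+z)+u(x-z)-2u(x)\big)\nu(z)\dd z,\qquad u\in C_c^\infty(\Rd).
\]
The standard example is the fractional Laplacian $\Delta^{\alpha/2}$, for which
$\nu(z)=c|z|^{-d-\alpha}$ with $0<\alpha<2$. For a nonempty open set $D\subset\Rd$
we put $Q=(\Rd\times\Rd)\setminus(D^c\times D^c)$ and
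\[
\ED(u,v)=\tfrac12\iint_Q(u(x)-u(y))(v(x)-v(y))\,\nu(x,y)\dd x\dd y .
\]
The space $\vd$ consists of all $u\colon\Rd\to\R$ with $\ED(u,u)<\infty$, and $\vd_0$
of those among them which vanish a.e.\ on $D^c$. A \emph{weak solution} of
\begin{equation}\label{eq:Dp}
Lu=0\ \text{ in } D,\qquad u=g\ \text{ on } D^c,
\end{equation}
is a function $u\in\vd$ such that $u=g$ a.e.\ on $D^c$ and $\ED(u,v)=0$ for all
$v\in\vd_0$. One is thus led to ask which functions $g$ on $D^c$ extend to elements of
$\vd$.

Bogdan, Grzywny, Pietruska-Pa\l uba and Rutkowski \cite[Theorem~2.3]{BGPR} showed that
these are exactly the functions for which a certain double integral $\HD(g,g)$ over
$D^c\times D^c$ is finite. They also showed that $\HD(g,g)$ is the energy of the Poisson
extension of $g$, as in the classical formula of Douglas for the disc. Their proof of the
extension part rests on a Hardy--Stein identity, which they derive from the $C^2$
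regularity of harmonic functions, and on martingale convergence. For the trace part they
solve \eqref{eq:Dp} variationally, apply a Weyl-type lemma of Grzywny, Kassmann and
Le\.zaj \cite{GKL}, and exhaust $D$ by subdomains. The nonlinear Douglas identity of
\cite{BGPR2} is also based on a Hardy--Stein identity. The latter has since been proved in
much greater generality by stochastic calculus, see Bogdan, Kutek and Pietruska-Pa\l uba
\cite{BKP} and Klimsiak and Rozkosz \cite{KR}, but it is only one of the steps just listed.
For descriptions of the trace space of $\Delta^{\alpha/2}$ by equivalent norms we refer to
Dyda and Kassmann \cite{DK} and Grube and Hensiek \cite{GH}. Douglas integrals for the form
on the whole space are treated by Chen and Fukushima \cite[Chapter~5]{CF}.

The work closest to ours is that of Vondra\v cek \cite{V}. For bounded $D$ he treats
\eqref{eq:Dp} and the Douglas formula by Hilbert space methods, assuming that
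$\int_{D^c}\int_D g(z)^2\nu(x,z)\dd x\dd z<\infty$. This assumption allows one to expand
the squares in $\ED$ and $\HD$. It is restrictive: for $\Delta^{\alpha/2}$ with
$\alpha\ge1$ in a ball it fails already for $g=1$.

Our observation is that the general case can be reduced to such a calculation. We take a
bounded set $A$ at a positive distance from $D$ and multiply $u$ by the (discounted)
probability of leaving $D$ through $A$. The squares can then be expanded. The result is a
weighted Douglas formula with a nonnegative remainder, Theorem~\ref{th:w} below. If we drop
the remainder and let $A$ grow, we get the trace theorem. If we choose $u$ so that the
remainder vanishes and let $A$ grow, we get the extension theorem.

The algebraic step is the well-known ground state representation, see Frank, Lieb and
Seiringer \cite{FLS} and Frank, Lenz and Wingert \cite[Section~10]{FLW}. In probabilistic
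terms it is Doob's conditioning. Ratios of harmonic functions also occur in the conditional
Hardy--Stein identities of Bogdan, Dyda and Luks \cite{BDL} and of \cite{KR}, and
discounting is customary in the theory of Feller measures \cite{CF}. As far as we know,
Theorem~\ref{th:w} and its use for extension and trace are new.

The results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} lists the
standard facts that we quote and gives the weak equation for Green potentials. The weighted
formula is proved in Section~\ref{sec:w}, and the extension and trace theorem in
Section~\ref{sec:proof}. In the Appendix we check that the L\'evy process leaves $D$ by a
jump and that the Poisson integrals converge at every point. No result of \cite{BGPR} is
used.

\section{Main results}\label{sec:main}

We keep the names given to the following two assumptions in \cite{BGPR}.
\begin{description}
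\item[A2] There are $\beta\in(0,2)$ and $C>0$ such that
\begin{align}
\nu(sr)&\le Cs^{-d-\beta}\nu(r),&& 0<s,r\le1,\label{eq:small}\\
\nu(r)&\le C\nu(r+1),&& r\ge1.\label{eq:large}
\end{align}
\item[VDC] There is $c>0$ such that $|D^c\cap B(x,r)|\ge cr^d$ for all $x\in\partial D$
and $r>0$.
\end{description}
The set $D$ may be unbounded or disconnected. We leave out $D=\Rd$, for which the theorems
below are trivial. Then VDC gives $|D^c|>0$.

For $\lambda\ge0$ let $G^\lambda_D(x,y)$ be the Green function of $D$ for $L-\lambda$, see
Section~\ref{sec:process}. The Poisson kernel and the interaction kernel are
\[
P^\lambda_D(x,z)=\int_DG^\lambda_D(x,y)\nu(y,z)\dd y,\qquad
\gamma^\lambda_D(w,z)=\int_D\nu(w,x)P^\lambda_D(x,z)\dd x,
\]
where $x\in D$ and $w,z\in D^c$. We omit the superscript when $\lambda=0$. For
$v,v'\in\vd_0\cap L^2(\Rd)$ we write
\[
\EL(v,v')=\ED(v,v')+\lambda\int_Dv(x)v'(x)\dd x .
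\]
Our tool is the following weighted Douglas formula.

\begin{theorem}\label{th:w}
Assume {\bf A2} and {\rm VDC}. Let $\lambda>0$, let $A\subset D^c$ be bounded with
$\dist(A,D)>0$, and let $u\colon\Rd\to\R$ be bounded. Put
\begin{equation}\label{eq:phih}
\varphi(x)=\int_AP^\lambda_D(x,z)\dd z,\qquad h(x)=\int_Au(z)P^\lambda_D(x,z)\dd z,
\qquad x\in D,
\end{equation}
$\varphi=h=0$ on $D^c$, and $\Phi=\varphi+\one_A$. Then $\varphi,h\in\vd$. If also
$u\varphi\in\vd$, then
\begin{multline}\label{eq:w}
\tfrac12\iint_Q(u(x)-u(y))^2\,\Phi(x)\Phi(y)\,\nu(x,y)\dd x\dd y\\
=\tfrac12\iint_{A\times A}(u(w)-u(z))^2\,\gamma^\lambda_D(w,z)\dd w\dd z
+\EL(u\varphi-h,\,u\varphi-h).
\end{multline}
\end{theorem}

For $g\colon D^c\to\R$ we define
\[
\HD(g,g)=\tfrac12\iint_{D^c\times D^c}(g(w)-g(z))^2\,\gamma_D(w,z)\dd w\dd z,
\qquad \xd=\{g:\ \HD(g,g)<\infty\}.
\]
The Poisson extension $P_D[g]$ equals $g$ on $D^c$ and $\int_{D^c}g(z)P_D(x,z)\dd z$ at
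$x\in D$. Here is the extension and trace theorem.

\begin{theorem}\label{th:main}
Let $\nu$ be unimodal and satisfy {\bf A2}. Let $D$ be open, with {\rm VDC} and
$|\partial D|=0$.
\begin{itemize}
\item[\rm(i)] If $g\in\xd$, then the integral defining $P_D[g](x)$ converges absolutely for
every $x\in D$, $P_D[g]\in\vd$, and $\ED(P_D[g],P_D[g])=\HD(g,g)$.
\item[\rm(ii)] If $u\in\vd$, then $g=u|_{D^c}\in\xd$ and $\HD(g,g)\le\ED(u,u)$.
\end{itemize}
\end{theorem}

This is \cite[Theorem~2.3]{BGPR} with one hypothesis removed. The condition {\bf A1} imposed
there, namely that $\nu$ is of class $C^2$ and $|\nu'(r)|,|\nu''(r)|\le C\nu(r)$ for $r>1$,
is not needed.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All sets and functions are Borel. We write $B_r=B(0,r)$ and $\delta(x)=\dist(x,D^c)$.
The letters $c$ and $C$ denote positive constants which may change from line to line.
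We use the Fourier transform $\widehat f(\xi)=\int\me^{i\xi\cdot x}f(x)\dd x$ and the symbol
$\psi(\xi)=\int(1-\cos\xi\cdot z)\nu(z)\dd z$. Let $\F$ be the space of bounded integrable
functions in $\vd$ which vanish on $D^c$. If $v\in L^2(\Rd)$ vanishes on $D^c$, then
Plancherel's theorem gives
\begin{equation}\label{eq:Pl}
\EL(v,v)=(2\pi)^{-d}\int_\Rd(\lambda+\psi(\xi))\,|\widehat v(\xi)|^2\dd\xi ,
\end{equation}
whether the two sides are finite or not.

\subsection{The L\'evy process}\label{sec:process}
Let $(X_t,\PP^x)$ be the L\'evy process with
$\EE^x\me^{i\xi\cdot X_t}=\me^{i\xi\cdot x-t\psi(\xi)}$. It has c\`adl\`ag paths and the
strong Markov property, and its generator agrees with $L$ on $C_c^\infty(\Rd)$ \cite{Sato}.
For open $U$ let $\tau_U=\inf\{t\ge0:X_t\notin U\}$, and put $\tau=\tau_D$. Besides Dynkin's
formula we quote three standard facts.
\begin{itemize}
\item[(a)] For $t>0$, under $\PP^0$, the variable $X_t$ has a radial nonincreasing density
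$p_t$, see Watanabe \cite{W} and \cite[Theorem~27.7]{Sato}.
\item[(b)] The process killed at $\tau_U$ is symmetric \cite[Section~4.1]{FOT}. Thus there is
a symmetric kernel $G_U^\lambda\ge0$ such that for $f\ge0$,
\[
G^\lambda_Uf(x):=\EE^x\int_0^{\tau_U}\me^{-\lambda t}f(X_t)\dd t
=\int_UG^\lambda_U(x,y)f(y)\dd y .
\]
\item[(c)] The Ikeda--Watanabe formula \cite[Section~4.2]{BRSW}: for $x\in U$,
$\lambda\ge0$ and $k\ge0$,
\[
\EE^x\big[\me^{-\lambda\tau_U}k(X_{\tau_U});\ \tau_U<\infty,\ X_{\tau_U-}\in U\big]
=\int_{U^c}k(z)P^\lambda_U(x,z)\dd z .
\]
\end{itemize}
By (b), $\gamma^\lambda_D$ is symmetric, and $P^\lambda_D\uparrow P_D$ and
$\gamma^\lambda_D\uparrow\gamma_D$ as $\lambda\downarrow0$. By (c), the mean exit time of a
ball $B$ is finite, because $\int_{B^c}\nu(y,z)\dd z$ is bounded below for $y\in B$.

Conditions \eqref{eq:small} and VDC imply that $\PP^x(\tau<\infty,\ X_{\tau-}\in D)=1$ for
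$x\in D$, see Lemma~\ref{lem:jump}. Hence for bounded or nonnegative $k$ and $\lambda\ge0$,
\begin{equation}\label{eq:exit}
\EE^x\big[\me^{-\lambda\tau}k(X_\tau)\big]=\int_{D^c}k(z)P^\lambda_D(x,z)\dd z,
\qquad \int_{D^c}P_D(x,z)\dd z=1,\qquad x\in D.
\end{equation}

\subsection{Green potentials}
The next lemma is a version of a standard fact on Dirichlet forms, cf.\
\cite[Theorem~4.4.1]{FOT}. Our test functions are not assumed to vanish quasi-everywhere on
$D^c$ in the sense of that theory, so we give a direct proof.

\begin{lemma}\label{lem:G}
Assume \eqref{eq:exit} and let $\lambda>0$. If $f$ is bounded and integrable on $D$, then
$G^\lambda_Df\in\F$ and
\[
\EL(G^\lambda_Df,v)=\int_Df(x)v(x)\dd x,\qquad v\in\F.
\]
\end{lemma}

\begin{proof}
By (b), the function $F=G^\lambda_Df$ is bounded, integrable and zero on $D^c$. Let
$e_\xi(x)=\me^{i\xi\cdot x}$. We have
$\EE^x\int_0^\infty\me^{-\lambda t}e_\xi(X_t)\dd t=e_\xi(x)/(\lambda+\psi(\xi))$. Split this
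integral at $\tau$. The strong Markov property and \eqref{eq:exit} give
\[
e_\xi(x)=(\lambda+\psi(\xi))\,G^\lambda_De_\xi(x)+\int_{D^c}e_\xi(z)P^\lambda_D(x,z)\dd z,
\qquad x\in D.
\]
Integrating against $f$ and using the symmetry of $G^\lambda_D$ we get
$(\lambda+\psi)\widehat F=\widehat k$, where $k\in L^1(\Rd)$ equals $f$ on $D$ and
$-\int_Df(x)P^\lambda_D(x,\cdot)\dd x$ on $D^c$.

Let $v$ be bounded, integrable and zero on $D^c$, and let $v_\epsilon$ be its Gaussian
mollification, $\widehat{v_\epsilon}=\me^{-\epsilon|\xi|^2}\widehat v$. Then
$v_\epsilon\to v$ boundedly and a.e.\ as $\epsilon\to0$, so
\[
(2\pi)^{-d}\int_\Rd(\lambda+\psi)\,\widehat F\;\overline{\widehat v}\;
\me^{-\epsilon|\xi|^2}\dd\xi=\int_\Rd kv_\epsilon\ \longrightarrow\ \int_\Rd kv=\int_Dfv .
\]
For $v=F$, monotone convergence and \eqref{eq:Pl} show that $F\in\F$. For $v\in\F$, the
left-hand side then tends to $\EL(F,v)$ by dominated convergence.
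\end{proof}

\section{The weighted Douglas formula}\label{sec:w}

\begin{proof}[Proof of Theorem~\ref{th:w}]
For bounded $k$ put $Nk(x)=\int_Ak(z)\nu(x,z)\dd z$, $x\in D$. This function is bounded and
integrable, because $|A|<\infty$ and $\nu$ is integrable outside $B_{\dist(A,D)}$. We have
$\varphi=G^\lambda_DN1$ and $h=G^\lambda_DNu$. By Lemma~\ref{lem:G}, $\varphi,h\in\F$ and
\begin{equation}\label{eq:weak}
\EL(\varphi,v)=\int_Dv\,N1,\qquad \EL(h,v)=\int_Dv\,Nu,\qquad v\in\F .
\end{equation}
We use two identities for real numbers:
\begin{align*}
a^2p-b^2q&=(a+b)(ap-bq)-ab(p-q),\\
(a-b)^2pq&=(ap-bq)^2-(p-q)(a^2p-b^2q).
\end{align*}
Take $a=u(x)$, $b=u(y)$, $p=\varphi(x)$ and $q=\varphi(y)$. Since $u$ is bounded and
$\varphi,u\varphi\in\F$, the first identity shows that $u^2\varphi\in\F$. Integrating the
second one we get the ground state representation
\begin{equation}\label{eq:in}
\tfrac12\iint_{D\times D}(u(x)-u(y))^2\varphi(x)\varphi(y)\nu(x,y)\dd x\dd y
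=\EL(u\varphi,u\varphi)-\EL(\varphi,u^2\varphi),
\end{equation}
in which the terms with $\lambda$ cancel. The rest of the left-hand side of \eqref{eq:w}
comes from $D\times A$ and $A\times D$. By \eqref{eq:weak} it equals
\begin{align}
\int_D\int_A(u(x)-u(z))^2\varphi(x)\nu(x,z)\dd z\dd x
&=\int_Du^2\varphi\,N1-2\int_Du\varphi\,Nu+\int_D\varphi\,N(u^2)\notag\\
&=\EL(\varphi,u^2\varphi)-2\EL(h,u\varphi)+\int_D\varphi\,N(u^2).\label{eq:out}
\end{align}
Add \eqref{eq:in} and \eqref{eq:out} and complete the square, noting that
$\EL(h,h)=\int_Dh\,Nu$. The left-hand side of \eqref{eq:w} becomes
\[
\EL(u\varphi-h,u\varphi-h)+\int_D\big(\varphi\,N(u^2)-h\,Nu\big).
\]
By Fubini's theorem and the symmetry of $\gamma^\lambda_D$, the last integral is
\[
\iint_{A\times A}\big(u(w)^2-u(w)u(z)\big)\gamma^\lambda_D(w,z)\dd w\dd z
=\tfrac12\iint_{A\times A}(u(w)-u(z))^2\gamma^\lambda_D(w,z)\dd w\dd z .
\]
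These integrals converge absolutely, since
$\iint_{A\times A}\gamma^\lambda_D=\int_D\varphi\,N1<\infty$.
\end{proof}

\section{The Dirichlet problem}\label{sec:proof}

\subsection{Extension and trace}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $g\colon D^c\to\R$ and $n=1,2,\ldots$, we apply Theorem~\ref{th:w} with
\[
\lambda=1/n,\qquad A=A_n=\{z\in D^c:\ |z|\le n,\ \dist(z,D)\ge1/n,\ |g(z)|\le n\},
\]
and with a bounded function $u_n$ equal to $g$ on $A_n$. Let $\varphi_n$, $h_n$ and $\Phi_n$
be the corresponding functions. They depend only on $g$ and $n$. The sets $A_n$ increase to
$D^c\setminus\partial D$, and $|\partial D|=0$. By \eqref{eq:exit} and monotone convergence,
$0\le\Phi_n\uparrow1$ on $\Rd\setminus\partial D$, and
\[
H_n:=\tfrac12\iint_{A_n\times A_n}(g(w)-g(z))^2\gamma^{1/n}_D(w,z)\dd w\dd z
\ \uparrow\ \HD(g,g).
\]

(ii) Let $u\in\vd$, $g=u|_{D^c}$ and $u_n=(u\wedge n)\vee(-n)$. Since
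\[
|u_n(x)\varphi_n(x)-u_n(y)\varphi_n(y)|\le n|\varphi_n(x)-\varphi_n(y)|+|u(x)-u(y)|,
\]
we have $u_n\varphi_n\in\vd$. The remainder in \eqref{eq:w} is nonnegative and $\Phi_n\le1$.
Hence $H_n\le\ED(u_n,u_n)\le\ED(u,u)$, and we let $n\to\infty$.

(i) Let $g\in\xd$. For almost every $w\in D^c$, and so for at least one,
\[
\int_D\nu(w,x)\int_{D^c}(g(z)-g(w))^2P_D(x,z)\dd z\dd x
=\int_{D^c}(g(z)-g(w))^2\gamma_D(w,z)\dd z<\infty .
\]
Since $\nu(w,\cdot)$ is locally bounded below, $P_D[g^2]$ is locally integrable in $D$, and
so is $P_D[|g|]$. Thus the Poisson integral of $g$ converges absolutely a.e.\ in $D$, which
is all that the rest of this proof requires. By Lemma~\ref{lem:every} it does so everywhere
in $D$.

Put $u_n=h_n/\varphi_n$ on $D$, with $0/0=0$, and $u_n=g\one_{A_n}$ on $D^c$. Since
$|h_n|\le n\varphi_n$, we have $|u_n|\le n$ and $u_n\varphi_n=h_n\in\vd$. The remainder in
\eqref{eq:w} vanishes, so
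\[
\tfrac12\iint_Q(u_n(x)-u_n(y))^2\,\Phi_n(x)\Phi_n(y)\,\nu(x,y)\dd x\dd y=H_n\le\HD(g,g).
\]
By dominated convergence $h_n\to P_D[g]$ on $D$, hence $u_n\to P_D[g]$ a.e.\ on $\Rd$.
Fatou's lemma gives $\ED(P_D[g],P_D[g])\le\HD(g,g)$. In particular $P_D[g]\in\vd$, and the
opposite inequality follows from (ii).
\end{proof}

\subsection{Weak solutions}
In \cite[Theorem~5.5]{BGPR} the Poisson extension is shown to solve \eqref{eq:Dp} when $D$
has continuous boundary, and uniqueness is stated for bounded $D$. Neither restriction is
needed.

\begin{corollary}
Under the assumptions of Theorem~\ref{th:main}, for every $g\in\xd$ the function $P_D[g]$
is a weak solution of \eqref{eq:Dp}, and it is unique up to equality a.e.
\end{corollary}

\begin{proof}
Let $v\in\vd_0$. By Theorem~\ref{th:main}, the quadratic polynomial
$t\mapsto\ED(P_D[g]+tv,P_D[g]+tv)$ attains its minimum at $t=0$, so $\ED(P_D[g],v)=0$.
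The difference $v$ of two weak solutions lies in $\vd_0$ and satisfies $\ED(v,v)=0$. Since
$\nu>0$ and $|D^c|>0$, it vanishes a.e.
\end{proof}

\appendix
\section{}

\subsection{Leaving by a jump}
The following lemma is given for bounded $D$ in \cite[Corollary~A.2]{BGPR}. Near the
boundary we follow the same scheme, which goes back to Wu \cite{Wu}, and we use Pruitt's
lower bound for the mean exit time \cite{Pruitt}. The last paragraph of the proof takes care
of unbounded sets.

\begin{lemma}\label{lem:jump}
If \eqref{eq:small} and {\rm VDC} hold, then $\PP^x(\tau<\infty,\ X_{\tau-}\in D)=1$ for all
$x\in D$.
\end{lemma}

\begin{proof}
If $y\in D$ and $s\ge2\delta(y)$, then $B(y,s)$ contains a ball of radius $s/2$ centered on
$\partial D$. By VDC, $|D^c\cap B(y,s)|\ge\theta|B_s|$ with a constant $\theta\in(0,1]$.
Comparing superlevel sets, for every nonincreasing $f\ge0$ we get
\begin{equation}\label{eq:cake}
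\int_{D^c}f(|z-y|)\dd z\ge\theta\int_\Rd f(|z|\vee r)\dd z,\qquad r\ge2\delta(y).
\end{equation}

Let $q(x)=1-\PP^x(\tau<\infty,\ X_{\tau-}\in D)$ and $M=\sup_Dq$. Suppose that $U$ is open,
$x\in U$, $\overline U\subset D$, and $0<T\le\tau_U$ is an a.s.\ finite stopping time. If
$X_T\notin D$, then $T=\tau$ and $X_{\tau-}\in\overline U\subset D$. Otherwise $T<\tau$.
Therefore, by the strong Markov property,
\begin{equation}\label{eq:q}
q(x)=\EE^x[q(X_T);\ X_T\in D].
\end{equation}

First let $\delta(x)\le1/3$. Put $r=3\delta(x)$, $B=B(x,r/6)$ and
$\Lambda=\int(1\wedge|z/r|^2)\nu(z)\dd z$. By \eqref{eq:small},
$\int_{B_r}|z/r|^2\nu(z)\dd z\le C\nu(r)|B_r|$, so $\Lambda\le C\int\nu(|z|\vee r)\dd z$.
Thus \eqref{eq:cake} yields $\int_{D^c}\nu(y,z)\dd z\ge c\Lambda$ for $y\in B$. Next, fix
$\chi\in C_c^\infty(B_{1/6})$ with $\chi(0)=1$, and let $\chi_x(y)=\chi((y-x)/r)$. Then
$|L\chi_x|\le C\Lambda$, and Dynkin's formula gives
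$1=-\EE^x\int_0^{\tau_B}L\chi_x(X_t)\dd t\le C\Lambda\,\EE^x\tau_B$. By (c),
\[
\PP^x(X_{\tau_B}\in D^c)\ge\EE^x\int_0^{\tau_B}\!\!\int_{D^c}\nu(X_t,z)\dd z\dd t
\ge c\Lambda\,\EE^x\tau_B\ge c_1,
\]
where $c_1>0$ does not depend on $x$. Now \eqref{eq:q} with $T=\tau_B$ gives
$q(x)\le(1-c_1)M$.

Finally let $x\in U:=\{\delta>1/3\}$. By \eqref{eq:q} with $T=\tau_U\wedge t$ and the bound
just proved, $q(x)\le M\big(1-c_1\PP^x(\tau_U\le t)\big)$. By (a) and \eqref{eq:cake},
\[
\PP^x(\tau_U\le t)\ge\PP^x(X_t\in D^c)\ge\theta\,\PP^0(|X_t|>2\delta(x)).
\]
The last probability tends to $1$ as $t\to\infty$, because
$\EE^0\me^{-|X_t|^2}=(4\pi)^{-d/2}\int\me^{-t\psi(\xi)-|\xi|^2/4}\dd\xi\to0$. Altogether
$M\le(1-c_1\theta)M$, so $M=0$.
\end{proof}

\subsection{Convergence at every point}
The next lemma serves only to replace ``almost every'' by ``every'' in
Theorem~\ref{th:main}(i), and it is the only place where we use \eqref{eq:large}. In
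\cite[Lemma~4.6]{BGPR} this step relies on a boundary Harnack inequality.

\begin{lemma}\label{lem:every}
Assume {\bf A2} and {\rm VDC}. If $k\colon D^c\to[0,\infty)$ and $h=P_D[k]$ is locally
integrable in $D$, then $h(x)<\infty$ for every $x\in D$.
\end{lemma}

\begin{proof}
Let $\pi_s(z)=P_{B_s}(0,z)$ for $|z|>s$. We apply \eqref{eq:exit} to $D$ and to balls. By
the strong Markov property,
\begin{equation}\label{eq:mv}
h(x)=\int_{|z|>s}h(x+z)\pi_s(z)\dd z,\qquad 0<s<\delta(x).
\end{equation}
The definition of the Poisson kernel shows that $\pi_s$ is radial and nonincreasing, and that
\[
\nu(|z|+s)\,\EE^0\tau_{B_s}\le\pi_s(z)\le\nu(|z|-s)\,\EE^0\tau_{B_s}.
\]
Choose $x_0\in D$ with $h(x_0)<\infty$, and $0<s_0<\delta(x_0)$. By \eqref{eq:mv}, the lower
bound for $\pi_{s_0}$ and local integrability, $\int_\Rd h(y)\nu(|y-x_0|+s_0)\dd y<\infty$.
Now fix $x\in D$ and $s>0$. By \eqref{eq:large} and the monotonicity of $\nu$, there is $C$
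such that $\nu(|z|-s)\le C\nu(|x+z-x_0|+s_0)$ for $|z|\ge2s$. Hence the part of the integral
\eqref{eq:mv} over $|z|\ge2s$ is finite.

It remains to choose $s$. The function $m(r)=\int_{B(x,r)}h$ is finite and nondecreasing on
$(0,\delta(x))$, so it is differentiable at some $s<\delta(x)/2$. For this $s$ there is $C$
such that $m(r)-m(s)\le C|B_r\setminus B_s|$ for $s\le r\le2s$. Up to null sets, the
superlevel sets of $\pi_s$ in $B_{2s}\setminus B_s$ are such annuli $B_r\setminus B_s$.
Therefore
\[
\int_{s<|z|<2s}h(x+z)\pi_s(z)\dd z\le C\int_{|z|>s}\pi_s(z)\dd z=C.\qedhere
\]
\end{proof}

\end{document}
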